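\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}
\newtheorem*{claimproof}{Proof of Claim}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
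\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\title{Pure descent of dense $F$-pure type for non-$\Q$-Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R\to S$ be a pure local homomorphism of reduced rings essentially of finite type over $\C$. We prove that dense $F$-pure type descends from $S$ to $R$ if one of the two rings has a finitely generated anticanonical algebra outside a closed set of dimension at most one. In particular, Yamaguchi's descent theorem holds without the $\Q$-Gorenstein hypothesis for all normal rings $R$ of dimension at most four.
\end{abstract}

\maketitle

\section{Introduction}

A ring homomorphism $R\to S$ is called \emph{pure} if it remains injective after tensoring with an arbitrary $R$-module. Faithfully flat maps have this property, as does the inclusion of the ring of invariants of a linearly reductive group. For rings essentially of finite type over $\C$, the following classes of singularities are known to pass from $S$ to $R$.
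\begin{enumerate}
\item Rational singularities descend by a theorem of Boutot \cite{Bou}, and Du Bois singularities by a theorem of Godfrey and Murayama \cite{GM}.
\item Schoutens \cite{Scho} proved the descent of log terminal singularities when both rings are $\Q$-Gorenstein. Zhuang \cite{Zhu} proved it for singularities of klt type, following the case of reductive quotients in \cite{BGLM}. Takagi and Yamaguchi \cite{TY} extended this to pairs, and Ajit and Apsley \cite{AA} recently gave a proof of Zhuang's theorem by reduction modulo $p$.
\item Yamaguchi \cite[Theorem 1.1]{Yam} proved that dense sharply $F$-pure type descends from $(S,(\ba S)^t)$ to $(R,\ba^t)$, provided that $R$ is normal and $\Q$-Gorenstein.
\end{enumerate}
Dense $F$-pure type is the conjectural counterpart of log canonicity (see \cite{HW}, \cite{Tak}). In characteristic $p$, pure subrings of $F$-pure rings are $F$-pure. This does not settle the question in characteristic zero, because a pure map can fail to be pure modulo every prime \cite{HJPS}. The hypothesis in (3) is restrictive, since $R$ need not be $\Q$-Gorenstein even when $S$ is regular. The purpose of this paper is to weaken it, and to allow it to be placed on either ring.

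For a reduced ring $A$, let $Z(A)\subseteq\Spec A$ be the set of points at which at least one of the following conditions fails: $A$ satisfies $(S_2)$; $A$ is Gorenstein in codimension one; the anticanonical algebra $\bigoplus_{j\ge0}\omega_A^{(-j)}$ is finitely generated. This set is closed. It is empty if $A$ is Gorenstein, normal and $\Q$-Gorenstein, or of klt type. Our main result is the following.

\begin{thm}\label{main}
Let $(R,\m)\to(S,\n)$ be a pure local $\C$-algebra homomorphism of reduced local rings essentially of finite type over $\C$. Assume that
\begin{enumerate}
\item[(a)] $\dim Z(R)\le1$, or
\item[(b)] $\dim\bigl(Z(S)\cap V(\m S)\bigr)\le1$.
\end{enumerate}
Let $\ba\subseteq R$ be an ideal containing a nonzerodivisor, and let $t>0$. If $(S,(\ba S)^t)$ is of dense sharply $F$-pure type, then so is $(R,\ba^t)$.
\end{thm}

Yamaguchi's theorem is contained in the case $Z(R)=\emptyset$. In (a) nothing further is assumed about $S$, and in (b) nothing further is assumed about $R$. In low dimension the hypothesis is automatic.

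\begin{cor}\label{maincor}
The conclusion of Theorem \ref{main} holds, without assuming {\rm(a)} or {\rm(b)}, in each of the following cases.
\begin{enumerate}
\item $R$ is normal and $\dim R\le4$.
\item $\dim R\le2$; or $\dim R=3$ and $R$ is $(S_2)$ and Gorenstein in codimension one.
\item Outside a closed set of dimension at most one, every point of $\Spec R$ is Gorenstein, normal and $\Q$-Gorenstein, or of klt type.
\item The condition in {\rm(3)} holds for $S$ in place of $R$.
\end{enumerate}
\end{cor}

Anticanonical algebras of singularities of log canonical type can fail to be finitely generated already in dimension three \cite[Example 2.12]{Zhu}, so it matters in (1) that $Z(R)$ is allowed to be nonempty. We actually compare the splitting ideals of the reductions of $R$ and $S$ (Theorem \ref{splitting}). Thus a single open set of primes works for all $\ba$ and $t$, and strong $F$-regularity descends as well. We do not settle the case of an arbitrary normal ring $R$, which is left open in dimension at least five.

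The proof does not use ultraproducts. Its main tool is a lifting theorem of Artin--Rees type (Theorem \ref{lifting}). If $I$ defines $Z(A)$, then a $p^{-e}$-linear map $A\to A/I^N$ agrees modulo $I$ with a $p^{-e}$-linear map $A\to A$, where $N$ depends on neither $p$ nor $e$. This reduces the problem to a neighborhood of finite order of $Z(R)$ or $Z(S)$. We then show that purity does survive reduction modulo $p$ when the base or the closed fiber has dimension one.

Several ideas come from earlier work. Conditions on $K_R$ outside a small set were used to compare weak and strong $F$-regularity by Williams \cite{Wil}, MacCrimmon \cite{Mac}, Chiecchio, Enescu, Miller and Schwede \cite{CEMS}, and Aberbach, Huneke and Polstra \cite{AHP}. The induction in Theorem \ref{lifting} is modeled on the colon arguments of Williams and MacCrimmon. Anticanonical algebras were applied to pure maps in \cite{Zhu} and \cite{TY}. In case (b) we confine the values of a $p^{-e}$-linear map to a fixed finite module. This is related to gauge boundedness \cite{Bli}, and it is how Ajit and Apsley \cite[Section 4]{AA} treat rings $S$ of klt type.

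Section 2 fixes conventions on reduction modulo $p$ and anticanonical algebras. Section 3 contains the lifting theorem, and Section 4 the two results on purity in dimension one. In Section 5 we combine them to prove Theorem \ref{main} and Corollary \ref{maincor}.

\begin{notation}
Rings are commutative with identity, and a finite module is a finitely generated one. In characteristic $p$ we write $q=p^e$ with $e\ge1$. The empty set has dimension $-\infty$.
\end{notation}

\section{Preliminaries}

\subsection{$F$-purity and reduction modulo $p$}
Let $(R,\m)$ be a Noetherian local ring, $E$ the injective hull of its residue field and $\eta$ a generator of the socle of $E$. For an element $x$ of an $R$-module $M$, we use the following criterion \cite[Lemma 2.1]{HH95}:
\begin{equation}\label{socle}
R\to M,\ 1\mapsto x\ \text{ is pure}\iff \eta\otimes x\ne0\ \text{ in }E\otimes_RM.
\end{equation}
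If $M$ is finite, such a map is pure if and only if it splits.

\begin{defn}[cf.~\cite{Schw}]
Let $R$ be an $F$-finite reduced local ring of characteristic $p$. The \emph{$e$-th splitting ideal} $I_e(R)$ consists of the elements $c$ for which $R\to F^e_*R$, $1\mapsto F^e_*c$ does not split. A pair $(R,\ba^t)$ is \emph{sharply $F$-pure} if $\ba^{\lceil t(q-1)\rceil}\not\subseteq I_e(R)$ for infinitely many $e$.
\end{defn}

Every ring that we reduce modulo $p$ has the form $A=A'\otimes_{R'}R'_{\p}$, where $R'\to A'$ is a map of finitely generated $\C$-algebras and $\p\in\Spec R'$. Choose a model of these data over a finitely generated $\Z$-subalgebra $\Lambda\subseteq\C$, with $V(\p)$ geometrically integral over $\Lambda$. For a maximal ideal $\mu$ of $\Lambda$, we write $A_\mu$ for the fiber of the model of $A'$, localized at $R'_\mu\setminus\p_\mu$. Finite modules and homomorphisms are reduced in the same way. We often omit the subscript $\mu$ from ideals, elements and maps.

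A statement holds \emph{for general $\mu$} if, after enlarging $\Lambda$, it holds for all closed points of a dense open subset of $\Spec\Lambda$. We use the following consequences of generic freeness without comment (see \cite[Chapter 2]{HH} and \cite[Lemma 8.1]{HR}). For finitely many given finite modules and maps, kernels, cokernels, intersections, colons, tensor products and $\Ext$ commute with reduction for general $\mu$. Nonvanishing, dimension, regularity, normality, smoothness and the injectivity of maps of finite type are also preserved.

\begin{defn}
A local pair $(R,\ba^t)$ essentially of finite type over $\C$ is of \emph{dense sharply $F$-pure type} if $(R_\mu,\ba_\mu^t)$ is sharply $F$-pure for a dense set of closed points $\mu$ of $\Spec\Lambda$. For $\ba=R$ we say that $R$ is of \emph{dense $F$-pure type}.
\end{defn}

This does not depend on the model (see \cite[Section 2]{Yam}).

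\subsection{Anticanonical algebras}
Let $A$ be reduced and essentially of finite type over $\C$. Suppose that $A$ is $(S_2)$ and Gorenstein in codimension one. Then each connected component of $\Spec A$ is equidimensional, and the canonical sheaf $\omega$ is invertible on the Gorenstein locus $V$. The \emph{anticanonical algebra} of $A$ is
\[
\A(A)=\bigoplus_{j\ge0}\Gamma(V,\omega^{-j}).
\]
For an arbitrary reduced $A$, the set $Z(A)$ is defined as in the introduction. It contains no minimal prime and is compatible with localization. If $A\to A'$ is essentially smooth, flat base change shows that $Z(A')$ lies in the preimage of $Z(A)$.

\begin{lem}\label{anticanonical}
Let $A$ be a reduced ring of finite type over $\C$. Then $Z(A)$ is closed. If $Z(A)=\emptyset$ and $\Spec A$ is connected, then $\A(A)$ is an equidimensional ring of finite type whose canonical module is free of rank one.
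\end{lem}

\begin{proof}
Being $(S_2)$ and Gorenstein in codimension one is an open condition, so we may assume that it holds everywhere. Let $\cc$ define the complement of $V$. Suppose that $\A(A)_\p$ is finitely generated. Take a finitely generated graded subalgebra $B\subseteq\A(A)$ that contains the part of degree one and satisfies $B_\p=\A(A)_\p$. The two algebras agree over $V$, so $H^0_\cc(B)=0$ and $H^1_\cc(B)=\A(A)/B$. The finite $B$-module $\Ext^1_B(B/\cc B,B)=(0:_{H^1_\cc(B)}\cc)$ vanishes after localizing at $\p$. Hence it is killed by some $s\in A\setminus\p$, and then $B_s=\A(A)_s$. This proves that $Z(A)$ is closed.

If $Z(A)=\emptyset$, then $B=\A(A)$ is finitely generated by quasi-compactness, and $\cc B$ has grade at least two. The complement $W$ of $V(\cc B)$ is $\Spec_V\operatorname{Sym}(\omega^{-1})$. It is equidimensional, and its canonical sheaf is the pullback of $\omega\otimes\omega^{-1}$, which is trivial. As $\omega_B$ is $(S_2)$, we obtain $\omega_B=\Gamma(W,\omega_W)\cong\Gamma(W,\mathcal O_W)=B$.
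\end{proof}

\section{Lifting $p^{-e}$-linear maps}

In this section we prove the lifting theorem, starting with maps into a canonical module.

\begin{defn}
Let $I$ be an ideal of a ring $A$ of characteristic $p$, let $W$ be an $A$-module and let $N\ge n$. An $A$-linear map $\lambda:F^e_*A\to W/I^NW$ \emph{lifts modulo $I^n$} if there is an $A$-linear map $\psi:F^e_*A\to W$ such that $\psi$ and $\lambda$ induce the same map to $W/I^nW$.
\end{defn}

\begin{lem}\label{AR}
Let $I$ be an ideal of a polynomial ring $Q$ over $\C$, and let $\delta:L\to L'$ be a map of finite free $Q$-modules. There is an integer $a\ge0$ such that, for general $\mu$, we have
\[
\delta_\mu^{-1}(I^{m+a}L'_\mu)\subseteq\Ker\delta_\mu+I^mL_\mu
\]
simultaneously for all $m\ge0$.
\end{lem}

\begin{proof}
We work over a model, where the Artin--Rees lemma gives $a$ such that the corresponding inclusions hold. Let $M=\Coker\delta$. By generic freeness for the $\gr_IQ$-module $\gr_IM$, we may assume that $M/I^mM$ is flat over $\Lambda$ for every $m$. Then
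\[
0\to L/\delta^{-1}(I^mL')\to L'/I^mL'\to M/I^mM\to0
\]
stays exact modulo $\mu$. Thus $\delta_\mu^{-1}(I^mL'_\mu)$ is the image of $\delta^{-1}(I^mL')$ for every $m$.
\end{proof}

\begin{prop}\label{canonical}
Let $B$ be an equidimensional ring of finite type over $\C$ with canonical module $\omega$, let $I$ be an ideal and let $n\ge1$. There is $N\ge n$ such that, for general $\mu$ and all $e$, every $B_\mu$-linear map $F^e_*B_\mu\to\omega_\mu/I^N\omega_\mu$ lifts modulo $I^n$.
\end{prop}

\begin{proof}
Write $B$ as a quotient of codimension $r$ of a polynomial ring $Q$, so that $\omega=\Ext^r_Q(B,Q)$. We also write $I$ for the preimage of $I$ in $Q$, and assume that it has $s$ generators. Let $L_\bullet$ be a finite free resolution of $B$, and let $L^\bullet$ be its dual. Take $a$ as in Lemma \ref{AR} for $L^r\to L^{r+1}$. By the Artin--Rees lemma, there is $m$ such that
\begin{equation}\label{kernel}
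\Ker\bigl(\omega\to\Ext^r_Q(B,Q/I^m)\bigr)\subseteq I^n\omega.
\end{equation}
Put $m'=m+s+a$.

The functor $\Ext^r_Q(-,Q)$ is left exact on finite $B$-modules, and is therefore represented by $\omega$. In other words, there is a class $\xi\in\Ext^r_Q(\omega,Q)$ such that
\begin{equation}\label{represent}
\Hom_B(M,\omega)\to\Ext^r_Q(M,Q),\qquad \psi\mapsto\psi^*\xi
\end{equation}
is bijective for all finite $B$-modules $M$, and is the identity for $M=B$. The module $Q/I^{m'}$ has an injective resolution by $I$-power torsion modules. Hence, for some $N\ge n$, the image of $\xi$ in $\Ext^r_Q(\omega,Q/I^{m'})$ is the pullback of a class
\[
\xi'\in\Ext^r_Q(\omega/I^N\omega,Q/I^{m'}).
\]
We now reduce these data modulo a general $\mu$, and drop it from the notation. The inclusion (\ref{kernel}) persists. So does the bijectivity of (\ref{represent}), since by left exactness it can be checked for $M=B$.

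The complex $F^e_*L_\bullet$ is a free resolution of $F^e_*B$. An isomorphism $\Hom_Q(F^e_*Q,Q)\cong F^e_*Q$ gives isomorphisms of complexes
\[
\Hom_Q(F^e_*L_\bullet,Q/\cc)\cong F^e_*(L^\bullet/\cc^{[q]}L^\bullet),
\]
compatible with inclusions of ideals $\cc$. By Lemma \ref{AR}, an element of $L^r$ that is a cocycle modulo $(I^{m'})^{[q]}\subseteq I^{m'q}$ is congruent to a cocycle modulo
\[
I^{m'q-a}\subseteq I^{(m+s)q}\subseteq(I^m)^{[q]}.
\]
Therefore the image of $\Ext^r_Q(F^e_*B,Q/I^{m'})$ in $\Ext^r_Q(F^e_*B,Q/I^m)$ is contained in the image of $\Ext^r_Q(F^e_*B,Q)$.

Let $\lambda:F^e_*B\to\omega/I^N\omega$ be given. By the preceding paragraph and (\ref{represent}), there is $\psi:F^e_*B\to\omega$ such that $\psi^*\xi$ and $\lambda^*\xi'$ have the same image in $\Ext^r_Q(F^e_*B,Q/I^m)$. Take $x\in F^e_*B$ and a representative $y\in\omega$ of $\lambda(x)$. Pulling back along $B\to F^e_*B$, $1\mapsto x$, we see that $\psi(x)$ and $y$ have the same image in $\Ext^r_Q(B,Q/I^m)$. By (\ref{kernel}), $\psi(x)-y\in I^n\omega$.
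\end{proof}

Next we pass from canonical modules to rings by means of the anticanonical algebra.

\begin{prop}\label{uptoz}
Let $A$ be a reduced ring of finite type over $\C$, and let $z$ be a nonzerodivisor with $Z(A)\subseteq V(z)$. There is an integer $a\ge0$ with the following property. For any ideal $I$ and any $n\ge1$, there is $N\ge n$ such that, for general $\mu$, all $e$ and every $A_\mu$-linear map $\lambda:F^e_*A_\mu\to A_\mu/I^N$, the map $z^a\lambda$ lifts modulo $I^n$.
\end{prop}

\begin{proof}
We first reduce to the case where $\Spec A_z$ is connected. Let $A_i=A/\ba_i$ be the images of $A$ in the connected factors of $A_z$. Write the corresponding idempotents as $\epsilon_i/z^{a_0}$ with $\epsilon_i\in A$. Then $\epsilon_i\ba_i=0$ and $\sum\epsilon_i^2=z^{2a_0}$. The map $\epsilon_i\lambda$ kills $F^e_*\ba_i$, so it induces a map $\lambda_i:F^e_*A_{i,\mu}\to A_{i,\mu}/I^NA_{i,\mu}$. If $\psi_i$ lifts $z^a\lambda_i$ modulo $I^n$ for each $i$, then $\sum\epsilon_i\psi_i$ is a well-defined map to $A_\mu$, and it lifts $z^{a+2a_0}\lambda$ modulo $I^n$.

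So assume that $\Spec A_z$ is connected. Identify the dual of $\omega_{A_z}$ with an ideal $\bb\subseteq A_z$ containing a nonzerodivisor. The associated primes of $A_z/\bb$ have height one, and $\bb$ is invertible at them. Semilocalizing at these primes and at the minimal primes, we find nonzerodivisors $g\in zA$ and $h\in A$ such that $\bb A_g=hA_g$ and $g$ lies in no associated prime of $A_z/\bb$. Put
\[
\bb_j=h^jA_g\cap A.
\]
Checking in codimension one, we get $\A(A_z)=\bigoplus_j(\bb_j)_zT^j\subseteq A_z[T]$.

Choose $b_i\in\bb_{d_i}$ with $d_i\ge1$, for $1\le i\le s$, such that the $b_iT^{d_i}$ generate $\A(A_z)$ over $A_z$. Set
\[
B=A[b_1T^{d_1},\dots,b_sT^{d_s}]=\bigoplus_jB_jT^j,\qquad l=d_1+\dots+d_s.
\]
After replacing $g$ by a power, we have $gb_i\in h^{d_i}A$ for all $i$. Hence
\begin{equation}\label{gB}
g^jB_j\subseteq h^jA\qquad\text{for all }j,
\end{equation}
and the same holds in the reductions. Choose $a_1$ with $z^{a_1}\bb_j\subseteq B_j$ for $0\le j\le l$. By Lemma \ref{anticanonical}, $B$ is equidimensional and $(\omega_B)_z\cong B_z$. So there are $B$-linear maps $\alpha:B\to\omega_B$ and $\beta:\omega_B\to B$ with $\beta\alpha=z^{a_2}$ for some $a_2$. We show that $a=a_1+a_2$ works.

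Given $I$ and $n$, put $\mathfrak I=IB+B_+$. Let $N_1$ be given by Proposition \ref{canonical} for $B$, $\mathfrak I$ and $n$. By the Artin--Rees lemma, there is $N_2\ge N_1$ with $B_j\cap I^{N_2}\subseteq I^{N_1}B_j$ for $j<lN_1$. Since $B_jT^j\subseteq B_+^{N_1}$ for $j\ge lN_1$, we have
\begin{equation}\label{contract}
B\cap I^{N_2}A[T]\subseteq\mathfrak I^{N_1}.
\end{equation}
As $g$ is a nonzerodivisor on $A/\bb_j$, the Artin--Rees lemma also gives $N\ge N_2$ with
\begin{equation}\label{colon}
(\bb_j+I^N):g^j\subseteq\bb_j+I^{N_2}\qquad(0\le j\le l).
\end{equation}
Both (\ref{contract}) and (\ref{colon}) rest on finitely many inclusions of ideals of $A$. They therefore hold for general $\mu$, which we now fix and drop from the notation.

Extend $\lambda$ to a $B$-linear map $\widetilde\lambda:F^e_*B\to(A/I^{N_2})[T]$ by
\[
\widetilde\lambda(F^e_*(xT^m))=
\begin{cases}
\lambda(F^e_*x)\,T^{m/q}&\text{if }q\mid m,\\
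0&\text{otherwise.}
\end{cases}
\]
The $B$-module $F^e_*B$ is generated by the elements $F^e_*\bigl(x\prod_i(b_iT^{d_i})^{m_i}\bigr)$ with $x\in A$ and $0\le m_i<q$. Thus the image of $\widetilde\lambda$ is generated by elements $\lambda(F^e_*x)T^j$ with $x\in B_{jq}$ and $j\le l$. For such $x$, (\ref{gB}) gives $g^{jq}x=h^{jq}y$ with $y\in A$, so
\[
g^j\lambda(F^e_*x)=h^j\lambda(F^e_*y)\in(\bb_j+I^N)/I^N.
\]
By (\ref{colon}), $\lambda(F^e_*x)$ is represented modulo $I^{N_2}$ by an element of $\bb_j$. Consequently $z^{a_1}\widetilde\lambda$ takes values in the image of $B$. By (\ref{contract}), it induces a map $\lambda_1:F^e_*B\to B/\mathfrak I^{N_1}$.

By the choice of $N_1$, there is $\Psi:F^e_*B\to\omega_B$ lifting $\alpha\lambda_1$ modulo $\mathfrak I^n$. Then $\beta\Psi$ lifts $z^{a_2}\lambda_1$ modulo $\mathfrak I^n$, and
\[
F^e_*A\to F^e_*B\xrightarrow{\ \beta\Psi\ }B\to B/B_+=A
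\]
lifts $z^a\lambda$ modulo $I^n$.
\end{proof}

Finally we remove the factors $z^a$, one generator of $I$ at a time.

\begin{thm}\label{lifting}
Let $A$ be a reduced ring of finite type over a local ring essentially of finite type over $\C$. Let $w\in A$ be a nonzerodivisor and $I$ an ideal containing a nonzerodivisor, and suppose that $Z(A)\subseteq V(wI)$. There are integers $a\ge0$ and $N\ge1$ such that, for general $\mu$, all $e$ and every $A_\mu$-linear map $\lambda:F^e_*A_\mu\to A_\mu/I^N$, the map $w^a\lambda$ lifts modulo $I$.
\end{thm}

\begin{proof}
Since $Z(-)$ is closed, the hypotheses spread out to a finitely generated $\C$-algebra of which $A$ is a localization. The conclusion passes to localizations by clearing denominators. So we may assume that $A$ is of finite type over $\C$.

Taking general linear combinations of generators, write $I=(z_1,\dots,z_k)$ with all $z_i$ nonzerodivisors. We use induction on $k$, starting from the trivial case $k=0$, $I=0$. Let $a'$ and $N'$ work for $I'=(z_2,\dots,z_k)$. Let $a_1$ be the exponent given by Proposition \ref{uptoz} for $wz_1$. By the Artin--Rees lemma, there is $m\ge1$ with
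\begin{equation}\label{divide}
(I')^m:z_1^{a_1}\subseteq(I')^{N'},\qquad I^m:z_1^{a_1}\subseteq I.
\end{equation}
Take $N$ as in Proposition \ref{uptoz} for $I$ and $n=m+a_1$, and let $\mu$ be general.

Given $\lambda$, let $\psi_1$ lift $(wz_1)^{a_1}\lambda$ modulo $I^{m+a_1}$. We have $I^{m+a_1}\subseteq(z_1^{a_1})+(I')^m$. Hence for each $x\in F^e_*A_\mu$ there is $y\in A_\mu$ with
\[
\psi_1(x)\equiv z_1^{a_1}y\pmod{(I')^m}.
\]
By the first inclusion in (\ref{divide}), $x\mapsto y$ is a well-defined linear map $\lambda':F^e_*A_\mu\to A_\mu/(I')^{N'}$. By the second, $\lambda'\equiv w^{a_1}\lambda$ modulo $I$. The induction hypothesis says that $w^{a'}\lambda'$ lifts modulo $I'$. Therefore $w^{a_1+a'}\lambda$ lifts modulo $I$.
\end{proof}

\section{Purity in dimension one}

In this section we give two situations in which purity is preserved by reduction modulo $p$. All local rings, other than completions, are essentially of finite type over $\C$. They need not be reduced.

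\begin{prop}\label{base}
Let $D\to D'$ be a pure local $\C$-algebra homomorphism with $\dim D\le1$. Then $D_\mu\to D'_\mu$ is pure for general $\mu$.
\end{prop}

\begin{proof}
Write $D=G/\cc$, where $G$ is a one-dimensional local complete intersection, and let $y$ be a parameter of $G$. The injective hull $E$ of the residue field of $D$ is the annihilator of $\cc$ in $G_y/G$. Generators of $\cc$ define a map $\delta:G\to G^r$ with kernel $W=(0:_G\cc)$. Choose $a\ge1$ such that multiplication by $y^a$ and by $y^{a+1}$ have the same kernel on $\Coker\delta$, and also on $W\otimes_DD'$. Thus $y^a$ kills the $y$-power torsion of both modules.

Put $E_a=(y^aG:_G\cc)/y^aG$. It embeds in $E$ by $g\mapsto g/y^a$, and it contains the socle generator $\eta$. Let $\rho:W\to E_a$ be the natural map. The sequence
\begin{equation}\label{presentation}
W\xrightarrow{\ (y^{-a},\,-\rho)\ }W_y\oplus E_a\longrightarrow E\longrightarrow0
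\end{equation}
is exact. Indeed, exactness in the middle follows from $W_y\cap G=W$. For surjectivity, let $g/y^{n+a}\in E$, so that $\delta(g)=y^{n+a}v$ for some $v\in G^r$. Then $y^av=\delta(g')$ for some $g'$, whence $g'\in(y^aG:_G\cc)$ and $g-y^ng'\in W$.

Tensor (\ref{presentation}) with $D'$. By (\ref{socle}), $D\to D'$ is pure if and only if
\[
\eta\otimes1\notin(\rho\otimes1)\bigl(0:_{W\otimes_DD'}y^a\bigr)\qquad\text{in }E_a\otimes_DD'.
\]
This condition and the conditions on $a$ involve only finitely many finite modules, so they hold for general $\mu$. Moreover $G_\mu$ is a one-dimensional complete intersection with parameter $y$, and $\eta$ reduces to a socle generator. Hence the same criterion applies to $D_\mu\to D'_\mu$.
\end{proof}

\begin{prop}\label{fiber}
Let $(R,\m)\to R'$ be an essentially smooth local $\C$-algebra homomorphism whose closed fiber has dimension one. Let $M$ be a finite $R'$-module, $M_0$ a submodule and $x\in M$. Suppose that $R\to M$, $1\mapsto x+y$ is pure for every $y\in M_0$. Then, for general $\mu$, the map $R_\mu\to M_\mu$, $1\mapsto x+y$ is pure for every $y\in(M_0)_\mu$.
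\end{prop}

\begin{proof}
Let $(P,\mathfrak M)$ be the completion of $R'$, and put $\p=\m P$. Then $P/\p$ is a discrete valuation ring. Write $\ord$ for the valuation of the image of an element of $P$, and take $b\in R'$ with $\ord b=1$. Choose a presentation $(R')^s\to(R')^r\to M\to0$, and let $\delta:P^r\to P^s$ be the transpose of its matrix. Lift $x$ and generators $y_1,\dots,y_l$ of $M_0$ to $(R')^r$. For $g\in P$ and $v\in P^r$, consider the condition
\begin{equation}\label{star}
\ord\langle v,x\rangle<\ord g<\infty,\qquad \ord\langle v,y_i\rangle\ge\ord g\quad(1\le i\le l).
\end{equation}

\begin{claim}
There is a pair $(g,v)$ satisfying (\ref{star}) with $\delta(v)\in gP^s$.
\end{claim}

\begin{claimproof}
We first solve the problem modulo $\p^n$ for an arbitrary $n\ge1$. Let $E$ and $\eta$ be as in (\ref{socle}) for $R$, and put $E_n=(0:_E\m^n)$. By assumption, $\eta\otimes x$ is nonzero in the finite $R'$-module $(E_n\otimes_RM)/(\eta\otimes M_0)$. By Krull's intersection theorem, it stays nonzero modulo $b^k$ for some $k\ge1$.

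The ring $P'=R'/(\m^n,b^k)$ is flat over $R/\m^n$ with Gorenstein Artinian closed fiber. So $E_n\otimes_RP'$ is the injective hull of its residue field \cite[Theorem 3.3.14]{BH}. By Matlis duality, there is an $R'$-linear map $\theta:M\to P'$ such that $1\otimes\theta$ kills $\eta\otimes M_0$ but not $\eta\otimes x$. By flatness, this means that $\theta(M_0)\subseteq\m P'$ and $\theta(x)\notin\m P'$. Representing $\theta$ by a vector, we get $v\in P^r$ and $u\in P^s$ such that $(b^k,v)$ satisfies (\ref{star}) and
\begin{equation}\label{approx}
\delta(v)\equiv b^ku\pmod{\p^nP^s}.
\end{equation}

We now specify $n$. By the Artin--Rees lemma, there is $n'$ with $\delta^{-1}(\p^{n'}P^s)\subseteq\Ker\delta+\p P^r$. Put $L=\Coker\delta$ and $L_0=\Ker(L\to L_\p)$, and let $L^{(n)}\subseteq L$ be the preimage of $\p^nL_\p$. Then there is $n\ge n'$ with
\begin{equation}\label{symbolic}
L^{(n)}\subseteq L_0+\p^{n'}L.
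\end{equation}
We recall the standard argument (cf.~\cite{Sche}). Since $\dim P/\p=1$, the image of $L^{(n')}$ in $\overline L=L/(L_0+\p^{n'}L)$ has finite length. So it meets $\mathfrak M^j\overline L$ trivially for some $j$. Since $\bigcap_nL^{(n)}=L_0$, Chevalley's lemma gives $L^{(n)}\subseteq L_0+\mathfrak M^jL$ for large $n$, and (\ref{symbolic}) follows.

Take $k$, $v$ and $u$ for this $n$, and choose $g_0\notin\p$ killing $L_0$. By (\ref{approx}), the class of $u$ lies in $L^{(n)}$. By (\ref{symbolic}), there are $u_0\in P^s$ and $v_0\in P^r$ with $u\equiv u_0$ modulo $\p^{n'}$ and $g_0u_0=\delta(v_0)$. Then $\delta(g_0v-b^kv_0)\in\p^{n'}P^s$, so
\[
g_0v-b^kv_0=v_1+v_2,\qquad\delta(v_1)=0,\quad v_2\in\p P^r.
\]
The vector $v'=g_0v-v_2$ satisfies $\delta(v')=g_0b^ku_0$ and $v'\equiv g_0v$ modulo $\p$. Hence $(g_0b^k,v')$ has the required properties.
\end{claimproof}

Condition (\ref{star}) depends only on $g$ and $v$ modulo a high power of $\mathfrak M$. By Artin approximation \cite[Theorem 1.10]{Art}, the equation $\delta(v)=gu$ thus has a solution satisfying (\ref{star}) in a local \'etale neighborhood $R''$ of $R'$. Put $T=R''/gR''$. The vector $v$ defines an $R'$-linear map $\theta:M\to T$ with $\theta(x)\notin\m T$ and $\theta(M_0)\subseteq\m T$.

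These two properties hold for general $\mu$. Also $T_\mu$ is flat over $R_\mu$, because $R''_\mu$ is essentially smooth over $R_\mu$ and $g$ is a nonzerodivisor on its closed fiber. For $y\in(M_0)_\mu$ we have $\theta(x+y)\notin\m T_\mu$. By flatness and (\ref{socle}), the map $R_\mu\to T_\mu$, $1\mapsto\theta(x+y)$ is pure. It factors through $R_\mu\to M_\mu$, $1\mapsto x+y$, which is therefore pure.
\end{proof}

\section{Descent of dense $F$-pure type}

We treat the two cases of Theorem \ref{main} separately and then deduce its consequences.

\begin{setting}\label{setting}
Let $(R,\m)\to(S,\n)$ be a pure local $\C$-algebra homomorphism of reduced local rings essentially of finite type over $\C$.
\end{setting}

If $R$ is a field, then $I_e(R_\mu)=0$ and the next two propositions are trivial. In their proofs we may therefore assume that neither $R$ nor $S$ is a field.

\begin{prop}\label{casea}
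In Setting \ref{setting}, suppose that $\dim Z(R)\le1$. Then, for general $\mu$, we have $I_e(R_\mu)S_\mu\subseteq I_e(S_\mu)$ for all $e$.
\end{prop}

\begin{proof}
Let $J$ be the radical ideal defining $Z(R)\cup\{\m\}$. It contains a nonzerodivisor. Let $N$ be given by Theorem \ref{lifting} for $R$, $J$ and $w=1$, and put $D=R/J^N$. The map $D\to S/J^NS$ is pure, and by Proposition \ref{base} it stays pure for general $\mu$.

Suppose that the image of $c\in R_\mu$ is not in $I_e(S_\mu)$. Then the composite
\[
D_\mu\to S_\mu/J^NS_\mu\to F^e_*S_\mu/J^NF^e_*S_\mu,\qquad1\mapsto F^e_*c,
\]
is pure. It factors through the finite $D_\mu$-module $F^e_*R_\mu/J^NF^e_*R_\mu$. Hence there is a map $\lambda:F^e_*R_\mu\to D_\mu$ with $\lambda(F^e_*c)=1$. A lift of $\lambda$ modulo $J$ sends $F^e_*c$ to a unit of $R_\mu$, so $c\notin I_e(R_\mu)$.
\end{proof}

\begin{prop}\label{caseb}
In Setting \ref{setting}, suppose that $\dim(Z(S)\cap V(\m S))\le1$. Then, for general $\mu$, we have $I_e(R_\mu)S_\mu\subseteq I_e(S_\mu)$ for all $e$.
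\end{prop}

\begin{proof}
Let $J$ be the radical ideal defining $Z(S)\cup\{\n\}$. It contains a nonzerodivisor. We first arrange that $S/J$ is finite over a ring $R'$ as in Proposition \ref{fiber}.

Choose $b\in\n$ such that $J+\m S+bS$ is $\n$-primary, and choose $u_1,\dots,u_r\in S$ lifting a transcendence basis of $S/\n$ over $R/\m$. These elements define a local homomorphism
\[
R_1=R[U_1,\dots,U_r,Y]_{(\m,Y)}\to S,\qquad U_i\mapsto u_i,\quad Y\mapsto b.
\]
The ring $S/J$ is a localization of a finitely generated $R_1$-algebra at a prime where that algebra is quasi-finite. By \cite[Tag 00UJ]{Sta}, there are a local \'etale neighborhood $R'$ of $R_1$ and a localization $S'$ of $S\otimes_{R_1}R'$, local over both $S$ and $R'$, such that $S'/JS'$ is finite over $R'$. The map $R\to S'$ is pure, and $Z(S')\subseteq V(JS')$. Splittings of $S_\mu$ extend to $S'_\mu$, since $F^e_*S'_\mu=F^e_*S_\mu\otimes_{S_\mu}S'_\mu$. So we may replace $(S,J)$ by $(S',JS')$. Note that $R'$ is essentially smooth over $R$, with one-dimensional closed fiber.

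Write $S$ as a localization of a subalgebra $S^\flat=R'[y_1,\dots,y_s]$, and put $J^\flat=J\cap S^\flat$. After inverting one element, we may assume that $Z(S^\flat)\subseteq V(J^\flat)$. The ring $S^\flat/J^\flat$ is an $R'$-subalgebra of $S/J$, so it is finite over $R'$ and local. Therefore $S^\flat/(J^\flat)^N=S/J^N$ for all $N$.

Let $S_j\subseteq S^\flat$ be the $R'$-submodule spanned by the monomials of degree at most $j$ in the $y_i$. With a new variable $w$, set
\[
C=\bigoplus_{j\ge0}S_jw^j\subseteq S^\flat[w],\qquad I=\bigoplus_{j\ge0}(J\cap S_j)w^j.
\]
Then $C$ is reduced and of finite type over $R'$, and $I$ contains a nonzerodivisor. Since $C_w=S^\flat[w^{\pm1}]$, we have $Z(C)\subseteq V(wI)$. Let $a$ and $N$ be given by Theorem \ref{lifting} for $C$, $w$ and $I$.

As $S/J$ is finite over $R'$, the graded ring $C/(I+wC)$ vanishes in large degrees. The same is then true of $C/(I^N+wC)$, and hence of the kernel and the cokernel of $w$ on $C/I^N$. So there is $k$ such that setting $w=1$ gives isomorphisms
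\begin{equation}\label{stable}
(C/I^N)_j\cong S/J^N\qquad\text{for all }j\ge k.
\end{equation}
The kernel and the cokernel of $w$ commute with reduction, so (\ref{stable}) also holds for general $\mu$.

Put $M=S_{k+a}$ and $M_0=M\cap J$. For $y\in M_0$, the element $1+y$ is a unit of $S$. Thus $R\to S$, $1\mapsto1+y$ is pure, and so is $R\to M$, $1\mapsto1+y$. Hence Proposition \ref{fiber} applies with $x=1$.

Now let $\mu$ be general, and suppose that $c\in R_\mu$ and $\phi:F^e_*S_\mu\to S_\mu$ satisfy $\phi(F^e_*c)=1$. Using (\ref{stable}), define a $C_\mu$-linear map $\lambda:F^e_*C_\mu\to C_\mu/I^N$ by
\[
\lambda(F^e_*(xw^m))=
\begin{cases}
\phi(F^e_*x)\,w^{k+m/q}&\text{if }q\mid m,\\
0&\text{otherwise.}
\end{cases}
\]
Let $\Psi:F^e_*C_\mu\to C_\mu$ lift $w^a\lambda$ modulo $I$. Let $\psi$ be the $R_\mu$-linear composite
\[
F^e_*R_\mu\to F^e_*C_\mu\xrightarrow{\ \Psi\ }C_\mu\to(C_\mu)_{k+a}=M_\mu,
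\]
where the last map is the projection. Since $I$ is homogeneous, the image of $\psi(F^e_*c)$ in $S_\mu/J$ is $1$. That is, $\psi(F^e_*c)\in1+(M_0)_\mu$. By Proposition \ref{fiber}, the map $R_\mu\to M_\mu$, $1\mapsto\psi(F^e_*c)$ is pure. It factors through $R_\mu\to F^e_*R_\mu$, $1\mapsto F^e_*c$, so $c\notin I_e(R_\mu)$.
\end{proof}

The following theorem contains Theorem \ref{main}.

\begin{thm}\label{splitting}
In Setting \ref{setting}, assume condition {\rm(a)} or {\rm(b)} of Theorem \ref{main}. Then the following hold for general $\mu$.
\begin{enumerate}
\item $I_e(R_\mu)S_\mu\subseteq I_e(S_\mu)$ for all $e$.
\item For every ideal $\ba\subseteq R_\mu$ and every $t>0$, if $(S_\mu,(\ba S_\mu)^t)$ is sharply $F$-pure, then so is $(R_\mu,\ba^t)$.
\item If $S_\mu$ is strongly $F$-regular, then so is $R_\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (1) is Propositions \ref{casea} and \ref{caseb}, and (2) follows from (1) by the definition of sharp $F$-purity. For (3), choose a nonzerodivisor $c\in R$ such that $R_c$ is regular. For general $\mu$, the ring $(R_\mu)_c$ is regular and $c\ne0$ in $S_\mu$. If $S_\mu$ is strongly $F$-regular, then it is a domain and $c\notin I_e(S_\mu)$ for some $e$. Hence $c\notin I_e(R_\mu)$, and $R_\mu$ is strongly $F$-regular by \cite[Theorem 3.3]{HH89}.
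\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A dense set of closed points of $\Spec\Lambda$ remains dense after intersecting with a dense open set. So the assertion follows from Theorem \ref{splitting} (2).
\end{proof}

For Corollary \ref{maincor} (1), we need a fact about surfaces.

\begin{lem}\label{surface}
Let $A$ be a two-dimensional normal local ring essentially of finite type over $\C$. If $A$ is of dense $F$-pure type, then it is $\Q$-Gorenstein.
\end{lem}

\begin{proof}
Let $X\to\Spec A$ be a log resolution with exceptional curves $E_i$. Define $a_i\in\Q$ by requiring $K_X-\sum a_iE_i$ to have degree zero on every $E_j$. The resolution and these numbers are preserved for general $\mu$. Choose such a $\mu$ with $A_\mu$ $F$-pure. A Frobenius splitting gives an effective $\Q$-divisor $\Delta$ such that $K_{A_\mu}+\Delta$ is $\Q$-Cartier and $(A_\mu,\Delta)$ is $F$-pure \cite[Theorem 4.3]{SS}. This pair is log canonical \cite[Theorem 3.3]{HW}, so its discrepancies $b_i$ along the $E_i$ are at least $-1$. If $\Delta'$ is the strict transform of $\Delta$, then
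\[
\Bigl(\sum_i(b_i-a_i)E_i\Bigr)\cdot E_j=\Delta'\cdot E_j\ge0\qquad\text{for all }j.
\]
The negativity lemma gives $a_i\ge b_i\ge-1$. Thus $A$ is numerically log canonical.

Regard $A$ as the local ring at a closed point of a normal surface over a field of characteristic zero. After base change to the algebraic closure, the points over it are still numerically log canonical. They are therefore log canonical, and in particular $\Q$-Gorenstein, by \cite[Proposition 3.5 (2)]{Fuj}. The $\Q$-Gorenstein property descends to $A$ by faithful flatness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Anticanonical algebras of singularities of klt type are finitely generated \cite{BCHM} (see \cite[Lemma 2.5]{Zhu}). Hence (3) implies (a), and (4) implies (b). In case (2), the non-Gorenstein locus of $R$ has dimension at most one, so (a) holds.

In case (1), suppose that $(S,(\ba S)^t)$ is of dense sharply $F$-pure type. Then $S$ and its localizations at primes are of dense $F$-pure type. Let $\p$ be a prime of $R$ of height two. By (\ref{socle}), there is a prime $\q$ of $S$ over $\p$ such that $R_\p\to S_\q$ is pure. Since $\dim Z(R_\p)\le0$, Theorem \ref{main} shows that $R_\p$ is of dense $F$-pure type. By Lemma \ref{surface}, it is $\Q$-Gorenstein. Thus $Z(R)$ has codimension at least three, and (a) holds because $\dim R\le4$.
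\end{proof}

\begin{rem}
Theorem \ref{lifting} places no restriction on the dimension of $Z(A)$. The bounds in Theorem \ref{main} come only from Section 4, where some bound is needed. For example, Proposition \ref{base} is false in dimension three. The subring generated by the maximal minors of a generic $2\times3$ matrix is pure in the polynomial ring in characteristic zero, and is not pure in any positive characteristic \cite{HJPS}. We do not know whether the bounds in Theorem \ref{main} are optimal, or whether its conclusion holds for every normal $R$.
\end{rem}

\end{document}
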